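\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{L^2_{\rm const}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The time scale of the vanishing density limit]{The time scale of the
vanishing density limit for the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for how long a conservative solution of the two-component
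Camassa--Holm system with initial density of size $\eps$ remains uniformly close
to the conservative Camassa--Holm solution with the same initial velocity. For
every velocity of finite energy this holds up to times $\eps^{-3/2}$, apart from
a logarithmic factor. The exponent $3/2$ is optimal, although the density enters
the equation quadratically. For velocities with nonvanishing asymptotics we obtain
the exponent $1$. Both results follow from one error estimate, which holds through
wave breaking and is sharp up to logarithms.
\end{abstract}
\maketitle

\section{Introduction}

The two-component Camassa--Holm (2CH) system \cite{OR,CI} reads
\begin{equation}\label{eq:2ch}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad
P-P_{xx}=u^2+\tfrac12u_x^2+\tfrac12\rho^2 .
\end{equation}
For $\rho=0$ it is the Camassa--Holm (CH) equation \cite{CH}, whose solutions may
break in finite time and can be continued with conservation of energy
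\cite{BC,HR}. Grunert, Holden, and Raynaud \cite{GHR} constructed global
conservative solutions of \eqref{eq:2ch} on the line, allowing nonzero limits at
infinity. They showed that a density bounded away from zero prevents wave
breaking. Their main theorem \cite[Theorem 6.3]{GHR} states that, as the initial
density tends to zero, the velocity converges in $L^\infty(\R)$ at each fixed time
to the conservative CH solution.

The purpose of this paper is to find out for how long this approximation is valid.
The convergence theorem has been extended to periodic data \cite{GHRper} and to
initial energies with a singular part \cite{GGH}, and a Lipschitz metric for
\eqref{eq:2ch} was constructed in \cite{GHRlip}. These results concern bounded time
intervals. They rest on Gronwall's inequality, which for a density of size $\eps$
reaches times of order $\log(1/\eps)$ at best. Explicit solitons and their
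reduction to the CH equation are studied in \cite{Ma}. We know of no earlier result
on the vanishing density limit for general data beyond logarithmic times.

We now describe the results. Let $u^\rho$ and $u$ be the velocities of the
conservative solutions with data $(u_0,\rho_0)$ and $(u_0,0)$. Assume that the
$L^2$ norm of $\rho_0$ on each unit interval is at most $\eps$, and put
\[
\ell=\log(1/\eps),\qquad \tau=1+t,\qquad
E(\tau)=1+\sup_x\int_x^{x+\tau}(u_0^2+u_{0,x}^2)\,dx' .
\]
The main theorem, Theorem \ref{th:main}, states that for all $t\ge0$
\begin{equation}\label{eq:main}
\norm{u^\rho(t)-u(t)}_{L^\infty}^3+\sup_{|I|\le1}\Big|\int_I(u^\rho-u)(t,x)\,dx\Big|
\le C\eps\ell^2\big(\ell+\tau^{2/3}E(\tau)^{1/3}\big).
\end{equation}
Here $I$ runs over intervals, and $C$ depends only on a bound for the $H^1$ norm of
$u_0$ on unit intervals. The estimate covers nonvanishing and distinct asymptotics,
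and it requires no smoothness and no sign condition. It shows that the vanishing
density limit is uniform for
\[
t=o(\eps^{-3/2}\ell^{-3})\quad\text{if }u_0\in H^1(\R),\qquad\qquad
t=o(\eps^{-1}\ell^{-2})\quad\text{in general.}
\]

Since only $\rho^2$ acts on $u$, one might expect the time scale $\eps^{-2}$. This
is false, even for the constant density $\rho_0=\eps$. Theorem \ref{th:sharp} gives
data, bounded in $H^1(\R)$, for which the error is of order one at a time
$O(\eps^{-3/2}\ell)$. On any longer time scale convergence fails for a single fixed
$u_0\in H^1(\R)$ (Corollary \ref{cor:sharp}). Theorem \ref{th:sharp} also shows that
the right-hand side of \eqref{eq:main} is attained up to a factor $\ell^3$, for all
sizes of $E(\tau)$ between $1$ and $\tau$ up to logarithms.

The exponent has the following heuristic explanation. On a small background
$(u,\rho)=(b,k)$, a soliton of height $a$ carries a momentum of about
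$2a+2b\log(2a/\sqrt{b^2+k^2})$. If $b=\eps$, then raising $k$ from $0$ to $\eps$
changes this by an amount of order $\eps$. A train of $1/\eps$ solitons therefore
has an effect of order one. It has bounded energy if $a=\eps^{1/2}$, and it then
needs a time of order $\eps^{-3/2}$ to pass a given point.

Three questions are left open. We do not close the logarithmic gap. We do not claim
that the power $3$ in \eqref{eq:main} is optimal; it does not affect the time
scale. Finally, our examples with $E(\tau)$ close to $\tau$ are long trains of
peakons, so they do not decide whether the exponent $1$ is optimal for a fixed
step-like velocity.

The proof uses the Lax pair in Lagrangian coordinates found by Eckhardt and Grunert
\cite{EG}. That the location of the spectrum yields bounds uniform in time is an
idea of Eckhardt and Kostenko \cite{EK}. In Section \ref{sec:lag} we write the
derivative of the solution with respect to the data as a contour integral of
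squared eigenfunctions, a classical device (see \cite{CGI} for the CH equation).
The integrand is exponentially large in time. However, near each point of the
spectrum it can be replaced by another one with the same singularities. The choice
is governed by the sign of a harmonic function, and the main step is a Lipschitz
bound for this function near its zeros. We prove it in Section \ref{sec:two} by
Carleman's method, in the spirit of the two-phase estimate of Alt, Caffarelli, and
Friedman \cite{ACF}. Sections \ref{sec:limit} and \ref{sec:sharp} contain the upper
and the lower bound.

\section{Eulerian coordinates}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. As in \cite{GHR}, the space $H_\infty(\R)$ consists of the
functions $\bar u(x)+b_-\chi(-x)+b_+\chi(x)$ with $\bar u\in H^1(\R)$ and
$b_\pm\in\R$. The space $\Lc(\R)$ consists of the functions $\bar\rho+k$ with
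$\bar\rho\in L^2(\R)$ and $k\in\R$. The norms are $\norm{\bar u}_{H^1}+|b_-|+|b_+|$
and $\norm{\bar\rho}_{L^2}+|k|$.

By \emph{data} we mean a pair $(u_0,\rho_0)\in H_\infty(\R)\times\Lc(\R)$. The
\emph{solution} is the global conservative solution of \cite[Theorem 5.2]{GHR}
whose energy measure is initially absolutely continuous. If the data converge, then
$u(t,\cdot)$ converges in $L^\infty(\R)$ for each $t\ge0$
\cite[Theorem 5.2, Lemmas 6.4 and 6.5]{GHR}. The details are written out there for
$b_-=0$; for $b_-\ne0$ see also Remark \ref{rem:asym}.

We measure the data in the weaker norms
\[
\norm{u_0}_{H^1_\ul}=\sup_x\norm{u_0}_{H^1(x,x+1)},\qquad
\norm{\rho_0}_{L^2_\ul}=\sup_x\norm{\rho_0}_{L^2(x,x+1)}.
\]
Throughout, both are at most $M$, where $M\ge1$, and $C$ denotes constants that
depend only on $M$.

We call the data \emph{tame} if $u_0$ is Lipschitz, $\rho_0$ is bounded, and both
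$u_0-u_{0,xx}$ and $\rho_0$ are constant near $+\infty$ and near $-\infty$. Tame
data are dense.

\section{The isospectral problem in Lagrangian coordinates}\label{sec:lag}

\subsection{Equivalent system}

For tame data the solution is given by $u(t,y(t,\xi))=U(t,\xi)$, where
\begin{equation}\label{eq:lag}
y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,
\end{equation}
the initial values are $(y,U,h)=(\xi,u_0,u_{0,x}^2+\rho_0^2)$, and
\begin{align*}
P&=\frac14\int_\R e^{-|y(\xi)-y(\xi')|}(2U^2y_\xi+h)(\xi')\,d\xi',\\
Q&=-\frac14\int_\R\sign(\xi-\xi')e^{-|y(\xi)-y(\xi')|}(2U^2y_\xi+h)(\xi')\,d\xi' .
\end{align*}
See \cite[Sections 3 and 4]{GHR}; our $h$ is $h+2k\bar r+k^2y_\xi$ in the notation
used there. The triple $(y-\xi,U,h)$ stays in
$W^{1,\infty}\times W^{1,\infty}\times L^\infty$, and
\begin{equation}\label{eq:ident}
y_\xi,h\ge0,\quad y_\xi h\ge U_\xi^2,\quad P_\xi=Qy_\xi,\quad
Q_\xi=-\tfrac12h-(U^2-P)y_\xi .
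\end{equation}
If we write $|y(\xi)-y(\xi')|=\sign(\xi-\xi')(y(\xi)-y(\xi'))$, then \eqref{eq:lag}
is an ordinary differential equation with a smooth right-hand side in this Banach
space. Hence its solutions depend smoothly on their initial values. Since
$(Uy_\xi)_t=(\frac12U^2-P)_\xi$, the formula
\begin{equation}\label{eq:phi}
\phi(t,y(t,\xi))=\int_0^\xi u_0\,dx+\int_0^t(\tfrac12U^2-P)(t',\xi)\,dt'
\end{equation}
defines a function $\phi$ with $\phi_x=u$.

\subsection{Weyl solutions}

Let $c\ne0$ be a complex parameter. By \eqref{eq:lag} and \eqref{eq:ident}, the
following linear equations for $(f,f_t)$ are compatible, cf.\ \cite[Section 4]{EG}:
\begin{subequations}\label{eq:lax}
\begin{gather}
f_{tt}=Vf,\qquad V=\tfrac14c^2-\tfrac12cU+\tfrac12(U^2-P),\label{eq:laxt}\\
cf_\xi=\tfrac12U_\xi f-y_\xi f_t,\qquad
cf_{t\xi}=\tfrac14\big(h+c(2U-c)y_\xi\big)f-\tfrac12U_\xi f_t.\label{eq:laxx}
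\end{gather}
\end{subequations}
At $t=0$ the equations \eqref{eq:laxx} say that $f_t=\frac12u_{0,x}f-cf_x$ and
\begin{equation}\label{eq:sp}
-f_{xx}+\frac14f=\frac{u_0-u_{0,xx}}{2c}f+\frac{\rho_0^2}{4c^2}f .
\end{equation}
They also imply
\begin{equation}\label{eq:green}
-\partial_\xi\im(\bar ff_t)=\im c\,\Big[\frac{y_\xi}4|f|^2
+\frac1{|c|^2}\Big(\frac h4|f|^2-U_\xi\re(\bar ff_t)+y_\xi|f_t|^2\Big)\Big].
\end{equation}
The bracket is nonnegative, and at $t=0$ it equals
\[
e[f]=|f_x|^2+\frac14|f|^2+\frac{\rho_0^2}{4|c|^2}|f|^2 .
\]

On a half-line where $u_0-u_{0,xx}=b$ and $\rho_0=k$, equation \eqref{eq:sp} has the
solutions $e^{\pm\kappa x}$, where
\begin{equation}\label{eq:kappa}
\kappa=\frac{\gamma}{2c},\qquad \gamma=\sqrt{c^2-2bc-k^2},\qquad
\gamma\sim c\ \text{ as }c\to\infty.
\end{equation}
We have $\re\kappa>0$ outside the \emph{band} $\{c\in\R: |c-b|\le\sqrt{b^2+k^2}\}$.
Let $f_\pm$ be the solution of \eqref{eq:lax} that equals $e^{\mp\kappa\xi}$ for
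$t=0$ and $\xi$ near $\pm\infty$. As $V$ is bounded on bounded time intervals,
$(f_\pm,f_{\pm,t})\to0$ as $\xi\to\pm\infty$ for every $t$. The Wronskian
$W=f_-f_{+,t}-f_+f_{-,t}$ depends only on $c$. Define $m_\pm$, $n_\pm$, and $G$ by
\[
m_\pm=\frac{f_{\pm,t}}{f_\pm}=\pm\Big(\frac{c-U}2-n_\pm\Big),\qquad
G=\frac{f_+f_-}W=\frac1{m_+-m_-}.
\]

\begin{lemma}\label{lem:weyl}
There is $\Lambda\ge1$, depending only on $M$, such that the following holds for
tame data and all $(t,\xi)$. The functions $f_\pm$ and $W$ are holomorphic and
nonzero for $c\notin[-\Lambda,\Lambda]$, and
\[
G=\int\frac{d\nu_{t,\xi}(\lambda)}{c-\lambda},
\]
where $\nu_{t,\xi}$ is a probability measure on $[-\Lambda,\Lambda]$ with mean $U$.
The functions $n_\pm$ have the same form, with nonnegative measures whose masses add
up to $P-\frac12U^2$. Moreover, $|U|\le\Lambda$ and $P\le\Lambda^2$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:green} up to $\pm\infty$, we see that $f_\pm\ne0$ and
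$\pm\im m_\pm>0$ when $\im c>0$. The equations \eqref{eq:laxx} amount to a Riccati
equation for $n_\pm$, whose bounded solutions are those of
\begin{equation}\label{eq:ric}
n_\pm(\xi)=\pm\frac1c\int_\xi^{\pm\infty}e^{-|y(\xi)-y(\xi')|}
\Big[y_\xi\Big(n_\pm+\frac U2\Big)^2\pm U_\xi\Big(n_\pm+\frac U2\Big)
+\frac h4\Big]d\xi'.
\end{equation}
If $|c|$ is large in terms of $\norm{U(t)}_{L^\infty}+\norm{P(t)}_{L^\infty}$, the
right-hand side is a contraction of the unit ball of $L^\infty$. The fixed point
yields a zero-free solution of \eqref{eq:laxx} that decays at $\pm\infty$, and hence
is a multiple of $f_\pm$. An integration by parts in \eqref{eq:ric} shows that
$c(n_++n_-)\to P-\frac12U^2$ as $c\to\infty$.

Taking $t=0$, we find $\Lambda$ such that $W\ne0$ for $|c|\ge\Lambda$ and both bands
lie in $[-\Lambda,\Lambda]$. Hence, for every $t$, the function
$G=(c-U-n_+-n_-)^{-1}$ is holomorphic off $[-\Lambda,\Lambda]$. It maps the upper
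into the lower half-plane. So it has the stated form, and $\nu_{t,\xi}$ has the
moments $1$, $U$, and $P+\frac12U^2$. This gives the bounds on $U$ and $P$. It also
shows that $G$, and therefore $f_\pm$, has no zeros off $[-\Lambda,\Lambda]$. The
claim about $n_\pm$ is now the Herglotz representation of $\pm m_\pm$.
\end{proof}

The bounds on $U$ and $P$ show that $u(t,\cdot)$ is bounded in $H^1_\ul$, and hence
in $C^{1/2}(\R)$, uniformly in $t$. From now on all estimates concern
$|c|\le100\Lambda$, where
\begin{equation}\label{eq:basic}
\frac{|\im c|}C\le|G|\le\frac1{|\im c|},\qquad
\frac{|\im c|}2\le|\im m_\pm|\le\frac1{|G|}.
\end{equation}
By the Schwarz--Pick lemma there is an absolute constant $C_0\ge1$ such that, for
real $\lambda$ and $\eta>0$,
\begin{equation}\label{eq:pick}
\frac1{\Omega(w)}\le\Big|\frac{G(\lambda+\eta w)}{G(\lambda+i\eta)}\Big|\le\Omega(w),
\qquad\Omega(w)=C_0\frac{1+|w|^2}{|\im w|}.
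\end{equation}

\subsection{Dependence on the initial data}

Fix $(t,\xi)$, and write $x=y(t,\xi)$, $G=G(t,\xi)$, and $G_z=G(0,z)$ for $z\in\R$.
We introduce the \emph{two-point functions}
\[
\alpha_z=\frac{f_-(t,\xi)f_+(0,z)}W,\qquad\beta_z=\frac{f_+(t,\xi)f_-(0,z)}W .
\]
Then $\alpha_z\beta_z=GG_z$. The difference $\beta_z-\alpha_z$ is the value at
$(t,\xi)$ of the solution of \eqref{eq:lax} with $(f,f_t)=(0,1)$ at $(0,z)$. It is
therefore holomorphic for $c\ne0$, and it is entire if $z=\xi$.

Join two tame data by interpolating $u_0$ and $\rho_0^2$ linearly in $s\in[0,1]$.
We write $\delta=\partial_s$, taken at fixed $\xi$, except that $\delta\phi$ is taken
at fixed $x$. Contour integrals are over $|c|=2\Lambda$.

\begin{lemma}\label{lem:var}
Let $\mathcal R=\alpha_\xi^2\,\delta m_+(0,\xi)+\beta_\xi^2\,\delta m_-(0,\xi)$. Then
$\delta y(t,\xi)=\frac1{2\pi i}\oint\mathcal R\,dc$. If $u_0$ does not depend on $s$,
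then $\delta\phi(t,x)=-\frac1{2\pi i}\oint c\,\mathcal R\,dc$.
\end{lemma}

\begin{proof}
The functions $m_\pm$ are smooth in $s$ by \eqref{eq:ric} at $t=0$ and by
\eqref{eq:laxt}. From $m_{\pm,t}=V-m_\pm^2$ we get
$(f_\pm^2\delta m_\pm)_t=f_\pm^2\delta V$. Integrate in time, multiply by
$f_\mp(t)^2/W^2$, and add the two identities. Suppressing $\xi$, we obtain
\[
G(t)^2\,\delta(m_++m_-)(t)=\mathcal R
+\int_0^t\delta V(t')\big(S(t')^2+2G(t)G(t')\big)\,dt',
\]
where $S(t')=\big(f_-(t)f_+(t')-f_+(t)f_-(t')\big)/W$ is entire in $c$. As
$c\to\infty$, the left-hand side is $O(c^{-3})$, while
\[
-2G\,\delta V=\delta U+c^{-1}\delta(P-\tfrac12U^2)+O(c^{-2}).
\]
Up to an entire function, $\mathcal R$ therefore equals
\[
\frac{\delta y}c+\frac1{c^2}\Big(U\delta y+\delta\int_0^t(P-\tfrac12U^2)\,dt'\Big)
+O(c^{-3}).
\]
If $\delta u_0=0$, the coefficient of $c^{-2}$ is $-\delta\phi(t,x)$ by
\eqref{eq:phi}.
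\end{proof}

The next estimate is of Gronwall type. It contains the convergence at fixed times in
\cite[Theorem 6.3]{GHR}. We will use it to localize the data.

\begin{proposition}\label{prop:short}
Any two solutions satisfy $|\tilde u(t,x)-u(t,x)|^2\le Ce^{Ct}d(x)$, where
\[
d(x)=\sup_{j\in\mathbb Z}e^{-|x-j|/2}\big(\norm{\tilde u_0-u_0}_{H^1(j,j+1)}
+\norm{\tilde\rho_0^2-\rho_0^2}_{L^1(j,j+1)}\big).
\]
\end{proposition}

\begin{proof}
By density we may assume that the data are tame. Let $|c|=2\Lambda$, and
differentiate \eqref{eq:ric} at $t=0$ with respect to $s$. If $\Lambda$ was chosen
large enough, the resulting linear equation is a contraction in the norm
$\sup_{\xi'}e^{-|\xi-\xi'|/2}|\delta n_\pm(\xi')|$. Thus
$|\delta m_\pm(0,\xi)|\le Cd(\xi)$. Moreover, $\partial_t\alpha_\xi=m_-\alpha_\xi$,
$\partial_t\beta_\xi=m_+\beta_\xi$, and $|m_\pm|\le C$. Lemma \ref{lem:var} now gives
$|\tilde y-y|+|\tilde U-U|\le Ce^{Ct}d(\xi)$ at $(t,\xi)$. The claim follows because
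$\tilde u(t,\cdot)$ is bounded in $C^{1/2}$ and $|x-\xi|\le\Lambda t$.
\end{proof}

\begin{remark}\label{rem:asym}
The arguments above apply on any time interval on which \eqref{eq:lag} has a
solution, for all $b_\pm$. By Lemma \ref{lem:weyl}, $(y_\xi,U_\xi,h)$ solves a linear
system with bounded coefficients, so solutions with tame data are global.
Proposition \ref{prop:short} then extends $u$ continuously to all data.
\end{remark}

\section{Estimates for the two-point functions}\label{sec:two}

\subsection{Subharmonic functions}

We write $D(c,R)$ for open discs, $D_R=D(0,R)$, and $D_R^+$ for the upper half of
$D_R$. A point $c_1$ is \emph{central} in $D_R$ if $|c_1|\le R/2$ and
$\im c_1\ge R/8$. Let $c_1$ be central, and let $q\ge0$ be harmonic in
$D_R\cap\{\im c>\eta_0\}$, where $0\le\eta_0\le R/16$. Harnack's inequality, applied
in discs tangent to the line $\im c=\eta_0$, gives
\begin{equation}\label{eq:harnack}
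\frac{\im c}{CR}\,q(c_1)\le q(c)\le\frac{CR}{\im c}\,q(c_1)
\qquad\text{for }|c|\le R/2,\ \im c\ge2\eta_0 .
\end{equation}
Part (i) of the next lemma is a simple case of a theorem of Domar \cite{Do}.

\begin{lemma}\label{lem:pot}
Let $K\ge1$.
\begin{enumerate}[(i)]
\item If $v\ge0$ is subharmonic in $D(c_0,R)$ and $v\le K(R/|\im c|)^2$, then
$v\le CK$ in $D(c_0,R/2)$.
\item If $q$ is harmonic in $D_R^+$, $q\ge-\log(R/\im c)$, and $q\le K$ at a central
point, then $q\le CK(R/\im c)^2$ in $D^+_{R/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After shrinking the disc slightly, we may assume that $v$ is bounded. Let
$d(c)=1-|c-c_0|/R$ and $S=\sup d^2v$. On $D(c,dR/2)$ we have $v\le4S/d^2$. The strip
$|\im c'|\le dR/24$ covers at most one eighth of this disc, and outside the strip
$v\le CK/d^2$. The mean value inequality gives $S\le S/2+CK$.

(ii) Apply \eqref{eq:harnack} to $q+\log(R/\eta_0)$ with $\eta_0=\frac18\im c$.
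\end{proof}

We also need Carleman's inequality in Tsuji's form
\cite[Theorem III.67 and its corollary]{Ts}. Let $v\ge0$ be continuous and
subharmonic in $D_R$. Let $\theta(\varrho)$ be the angular measure of $\{v>0\}$ on the
circle $|w|=\varrho$, with $\theta(\varrho)=\infty$ if $v>0$ on the whole circle. Then
\begin{equation}\label{eq:tsuji}
\sup_{D_r}v\le C\exp\Big(-\pi\int_{2r}^{R/2}\frac{d\varrho}{\varrho\,\theta(\varrho)}\Big)
\sup_{D_R}v\qquad\text{for }r\le R/4.
\end{equation}

\begin{lemma}\label{lem:two}
Let $N\ge R\ge256$. Let $\alpha,\beta$ be holomorphic in $D_R\setminus\R$, with moduli
symmetric about $\R$, and let $A,B$ be holomorphic in $D_R$. Assume that
\[
|\alpha(i)|=|\beta(i)|=1,\qquad\Omega^{-2}\le|\alpha\beta|\le\Omega^2,\qquad
|A-\alpha|\le\Omega,\quad|B-\beta|\le\Omega .
\]
If $|A|\le e^N$ in $D_R$, then $|A|+|B|\le e^{CN/R}$ in $D_4$.
\end{lemma}

\begin{proof}
Let $l_A$ be the linear function that agrees with $A$ at $\pm i$. Its coefficients
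are bounded by $C$. Put
\[
v_1=\log^+\Big|\frac{A-l_A}{C_1(1+w^2)}\Big|,\qquad M_1(\varrho)=\sup_{D_\varrho}v_1,
\]
and define $v_2$ and $M_2$ in the same way from $B$. These functions $v_j$ are
subharmonic. For a large constant $C_1$ we have $v_1(w)=0$ whenever $|\im w|\ge2$ and
$|\alpha(w)|\le\Omega(w)$, and likewise for $v_2$. Hence
\begin{equation}\label{eq:disjoint}
v_1v_2=0\qquad\text{for }|\im w|\ge2 .
\end{equation}

We claim the following. If $16\le\varrho\le R$, $K\ge\varrho$, and $M_1(\varrho)\le K$,
then for some $\mu\in[1,C\varrho]$
\begin{equation}\label{eq:claim}
M_1(\varrho/4)\le CK/\mu,\qquad M_2(\varrho/4)\le CK\mu .
\end{equation}
Indeed, $\log|\alpha|\le CK+\log(\varrho/\im w)$ in $D^+_\varrho$. For a large constant
$C_2$, the harmonic function $q=C_2K-\log|\alpha|$ thus satisfies
$q\ge-\log(\varrho/\im w)$, and $q\ge K$ for $\im w\ge\frac12$. Let
$\mu=q(i\varrho/2)/K$. By \eqref{eq:harnack},
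\[
q(w)\ge\frac{\mu K\im w}{C\varrho}\qquad\text{for }|w|\le\varrho/2,\ \im w\ge1 .
\]
Taking $w=i$ gives $\mu\le C\varrho$. It also follows that $|\alpha|\le1$ and $v_1=0$
in $D_{\varrho/2}$ outside a strip $|\im w|\le C\varrho/\mu$. The mean value inequality
gives the first bound in \eqref{eq:claim}. Lemma \ref{lem:pot}(ii) and
$|\beta|\le\Omega^2/|\alpha|$ give $\log^+|B|\le CK\mu(\varrho/|\im w|)^2$ in
$D_{\varrho/2}$, and Lemma \ref{lem:pot}(i) gives the second bound. The claim also
holds with the indices exchanged.

With $\varrho=R$ and $K=CN$ we obtain $M_1(R/4)M_2(R/4)\le CN^2$. By
\eqref{eq:disjoint}, the sets $\{v_1>0\}$ and $\{v_2>0\}$ overlap on $|w|=\varrho\ge32$
in angular measure at most $9/\varrho$. Hence
\[
\frac\pi{\theta_1(\varrho)}+\frac\pi{\theta_2(\varrho)}
\ge\frac{4\pi}{2\pi+9/\varrho}\ge2-\frac3\varrho .
\]
This remains true if one $\theta_j$ is infinite, since the other is then at most
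$9/\varrho$. Now \eqref{eq:tsuji} yields $M_1(16)M_2(16)\le C(N/R)^2$. So one of the
two factors is at most $CN/R$. The claim with $\varrho=16$ gives
$M_1(4)+M_2(4)\le CN/R$.
\end{proof}

\subsection{Data with compact support}\label{sub:compact}

In this subsection the data are tame and compactly supported, and $E$, $\tau$ are
numbers such that
\begin{equation}\label{eq:Etau}
\int_\R(u_0^2+u_{0,x}^2+\rho_0^2)\,dx\le E,\qquad1\le E\le\tau,\qquad0\le t\le\tau .
\end{equation}
We write $C_*$ for constants that may depend on the data and on $(t,\xi)$. We study
the function
\[
L_z=\log|\alpha_z/\beta_z|=2\log|\alpha_z|-\log|GG_z|,
\]
which is harmonic off the real axis and symmetric about it.

Now $\kappa=\frac12$, so $\alpha_z$ and $\beta_z$ are meromorphic for $c\ne0$. They have
the same principal parts, and their product $GG_z$ has at most double poles. Hence
their poles $\lambda\ne0$ are simple, with common residues $g_\lambda$ satisfying
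$g_\lambda^2=\nu_{t,\xi}(\{\lambda\})\,\nu_{0,z}(\{\lambda\})$. Put
$g(c)=\sum_{\lambda\ne0}g_\lambda/(c-\lambda)$. Then $\alpha_z-g$ and $\beta_z-g$ are
holomorphic for $c\ne0$. For $c_0=\lambda_0+i\eta$ with $\eta>0$, the Cauchy--Schwarz
inequality gives $\sum|g_\lambda|\le1$ and
$\sum|g_\lambda||c_0-\lambda|^{-2}\le\eta^{-1}|GG_z(c_0)|^{1/2}$. Consequently, if $C_0$
in \eqref{eq:pick} is large enough,
\begin{equation}\label{eq:g}
|g(c)|\le\frac1{|\im c|},\qquad
|g(\lambda_0+\eta w)-g(c_0)|\le|GG_z(c_0)|^{1/2}\,\Omega(w).
\end{equation}

\begin{lemma}\label{lem:apriori}
With $m_\pm$ evaluated at $(0,\xi)$, we have
\begin{equation}\label{eq:zero}
|\alpha_\xi|^2|\im m_+|+|\beta_\xi|^2|\im m_-|\le\frac{C_*}{|\im c|}.
\end{equation}
Moreover, $|\alpha_z|\le C_*/|\im c|$ for $z\ge\xi$, and $|\beta_z|\le C_*/|\im c|$ for
$z\le\xi$. Finally, for each $z$ there is a real number $p$, independent of $c$, such
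that
\begin{equation}\label{eq:exp}
\Big|L_z(c)-\re\Big(x-z-ct+\frac pc\Big)\Big|\le\frac{2E}{|c|\,|\im c|}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:laxt}, $|\alpha_\xi|\le C_*(1+|m_-|)|G_\xi|$ and
$|\beta_\xi|\le C_*(1+|m_+|)|G_\xi|$. So the left-hand side of \eqref{eq:zero} is at
most $C_*(|\im G_\xi|+|\im(m_+m_-G_\xi)|)$. Both $G_\xi$ and
$m_+m_-G_\xi=(1/m_--1/m_+)^{-1}$ map the upper into the lower half-plane, and hence
are bounded by $C_*/|\im c|$. This proves \eqref{eq:zero}. By \eqref{eq:green},
$|\alpha_z|^2|\im m_+(0,z)|$ decreases and $|\beta_z|^2|\im m_-(0,z)|$ increases with
$z$. With \eqref{eq:basic} this gives the second assertion.

Let $n=n_++n_-$, so that $|n|\le P/|\im c|$. By \eqref{eq:lax},
\[
d\log\frac{f_-}{f_+}=(c-U-n)\Big(\frac{y_\xi}c\,d\xi-dt\Big)
=dy-c\,dt-\frac{U+n}c\,y_\xi\,d\xi+n\,dt .
\]
Integrate along the polygon $(0,z)$, $(0,\xi')$, $(t,\xi')$, $(t,\xi)$, and take real
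parts. The energy $\int(U^2y_\xi+h)\,d\xi$ is conserved, so $\int Py_\xi\,d\xi\le E$ at
all times. Also $\int_0^tP(t',\xi')\,dt'\to0$ as $\xi'\to\infty$, by dominated
convergence. By \eqref{eq:phi} and $0\le P-\frac12U^2\le P$, the coefficient of $1/c$
tends to $p=\phi(0,z)-\phi(t,x)$. This proves \eqref{eq:exp}.
\end{proof}

The term $ct$ and the error in \eqref{eq:exp} balance at $|c|=(E/\tau)^{1/3}$, where
both have size $\tau^{2/3}E^{1/3}$. The next lemma carries this bound down to all
smaller scales. Put
\[
N_r=\tau^{2/3}E^{1/3}+\tau r+|\log r| .
\]

\begin{lemma}\label{lem:oneside}
For $z\in\R$ and $0<r\le8\Lambda$, one of the functions $L_z$, $-L_z$ is at most
$CN_r(r/|\im c|)^2$ throughout $D_{2r}$.
\end{lemma}

\begin{proof}
Let $z\ge\xi$; otherwise exchange $\alpha_z$ and $\beta_z$. The function
$A=c(\alpha_z-g)$ is bounded near $0$, by Lemma \ref{lem:apriori} and Lemma
\ref{lem:pot}(i) on the discs $D(c,|c|/2)$. Hence it is entire, and
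$|A-c\alpha_z|\le|c|/|\im c|$. Let $\mathcal M(r)=\max_{|c|\le r}\log^+|A|$. We first
show that
\begin{equation}\label{eq:doubling}
\mathcal M(4r)\le\mathcal M(r)+CN_r .
\end{equation}
Let $R=\max\{r,(E/\tau)^{1/3}\}$. For $R\le|c|\le8R$, \eqref{eq:basic} and
\eqref{eq:exp} give
\[
\big|\log|c\alpha_z|-\tfrac12\re(x-z+p/c)\big|\le CN_rR/|\im c| .
\]
Let $b=\frac12(x-z)+\frac{|p|}{4R}$. The function $\frac12\re(x-z+p/c)$ is at most $b$
for $|c|\ge2R$, and it equals $b$ at one of the points $\pm Re^{i\pi/3}$. The second
fact gives $\mathcal M(R)\ge b^+-CN_r$. The first fact and Lemma \ref{lem:pot}(i),
applied to $(\log^+|A|-b^+)^+$ on discs of radius $2R$ centered on $|c|=4R$, give
$\mathcal M(4R)\le b^++CN_r$. Since $\mathcal M$ is a convex function of $\log r$ and
$r\le R$, \eqref{eq:doubling} follows.

Choose $c_0$ with $|c_0|=r$ at which $\mathcal M(r)$ is attained. By
\eqref{eq:doubling}, the nonnegative function $\mathcal M(4r)-\log^+|A|$ has mean at
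most $CN_r$ over $D(c_0,r)$. By symmetry, it is therefore at most $CN_r$ at a point
$c_1$ that is central in $D_{4r}$. If $|A(c_1)|\le8$, then $\mathcal M(4r)\le CN_r$,
which bounds $\log|c\alpha_z|$ from above as required. Otherwise
$|c_1\alpha_z(c_1)|\ge\frac12|A(c_1)|$, and Lemma \ref{lem:pot}(ii) for
$q=\mathcal M(4r)+\log2-\log|c\alpha_z|$ bounds $\log|c\alpha_z|$ from below. In both
cases we conclude with \eqref{eq:basic}.
\end{proof}

\begin{proposition}\label{prop:L}
Let $0<r\le4\Lambda$.
\begin{enumerate}[(i)]
\item If $L_z(ir)=0$, then $|L_z(c)|\le CN_r$ for $|c|\le3r$ and $\im c\ge2^{-12}r$.
\item If $L_z(\lambda+i\eta)=0$, where $r/8\le|\lambda|\le2r$ and $0<\eta\le2^{-12}r$,
then
\[
|L_z(c)|\le C\Big(1+\frac{N_r\eta}r\Big)+4\log\frac{4\eta}{|\im c|}
\qquad\text{in }D(\lambda,4\eta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:oneside} and the symmetry between $\alpha_z$ and $\beta_z$, we may
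assume that $L_z\le CN_r(r/|\im c|)^2$ in $D_{4r}$. Then (i) is Harnack's inequality.

For (ii), Lemma \ref{lem:pot}(i) in $D(\lambda,|\lambda|)$ gives
$\log|\alpha_z-g|\le CN_r$ in $D(\lambda,|\lambda|/2)$. Let $c_0=\lambda+i\eta$,
$c=\lambda+\eta w$, $R=|\lambda|/(2\eta)$, and $\varkappa=|GG_z(c_0)|^{1/2}\ge\eta/C$. By
\eqref{eq:pick} and \eqref{eq:g}, Lemma \ref{lem:two} applies to
\[
\alpha=\frac{\alpha_z}\varkappa,\quad\beta=\frac{\beta_z}\varkappa,\quad
A=\frac{\alpha_z-g+g(c_0)}\varkappa,\quad B=\frac{\beta_z-g+g(c_0)}\varkappa,
\]
with $N=C(N_r+R)$. Thus $|\alpha|,|\beta|\le e^{CN/R}\Omega$ in $D_4$. The claim follows
from $e^{|L_z|}\le\Omega^2\max\{|\alpha|,|\beta|\}^2$.
\end{proof}

\section{The vanishing density limit for long times}\label{sec:limit}

\begin{theorem}\label{th:main}
Let $(u_0,\rho_0)\in H_\infty(\R)\times\Lc(\R)$ satisfy $\norm{u_0}_{H^1_\ul}\le M$ and
$\norm{\rho_0}_{L^2_\ul}\le\eps\le\frac13$. Let $u^\rho$ be the velocity of the
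conservative solution of the 2CH system with these data, and let $u$ be the
conservative solution of the CH equation with initial value $u_0$. For $t\ge0$ put
$\tau=1+t$, $\ell=\log(1/\eps)$, and $E(\tau)=1+\sup_x\norm{u_0}^2_{H^1(x,x+\tau)}$. Then
\[
\norm{u^\rho(t)-u(t)}_{L^\infty}^3+\sup_{|I|\le1}\Big|\int_I(u^\rho-u)(t,x)\,dx\Big|
\le C\eps\ell^2\big(\ell+\tau^{2/3}E(\tau)^{1/3}\big),
\]
where $C$ depends only on $M$.
\end{theorem}

Since $E(\tau)$ is bounded for $u_0\in H^1(\R)$, and $E(\tau)\le C\tau$ in general, we
obtain the following.

\begin{corollary}\label{cor:main}
Let $u_0\in H_\infty(\R)$ and $0<\eps_n=\norm{\rho_0^n}_{\Lc}\to0$, and let $u^n$ be the
velocity of the solution with data $(u_0,\rho_0^n)$. Then $u^n-u\to0$ uniformly on
$[0,T_n]\times\R$ if $T_n\eps_n|\log\eps_n|^2\to0$. If $u_0\in H^1(\R)$, it suffices that
$T_n\eps_n^{3/2}|\log\eps_n|^3\to0$.
\end{corollary}

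\begin{proof}[Proof of Theorem \ref{th:main}]
Both velocities are bounded in $C^{1/2}(\R)$. If they differ by $\theta$ at a point,
they differ by at least $\theta/2$ on an interval of length $\theta^2/C$. So it
suffices to bound the integral over a fixed interval $I$. We may assume that
$\tau\le\eps^{-3/2}$, as the claim is otherwise trivial.

Let $\tau'=\tau+\ell$. Cut off the data at distance $C\tau'$ from $I$ and mollify them.
By Proposition \ref{prop:short}, this can be done so that $u^\rho(t)$ and $u(t)$ change
by at most $\eps$ on $I$. The new data have energy at most
$C(E(\tau')+\eps^2\tau')\le CE(\tau')$. Lemma \ref{lem:core} below bounds the integral
by $C\eps\ell^2(\ell+\tau'^{2/3}E(\tau')^{1/3})$. Finally,
$E(\tau')\le2(\tau'/\tau)E(\tau)$ and $E(\tau)\le C\tau$ give
$\tau'^{2/3}E(\tau')^{1/3}\le C(\ell+\tau^{2/3}E(\tau)^{1/3})$.
\end{proof}

It remains to treat tame, compactly supported data that satisfy \eqref{eq:Etau} and
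$\norm{\rho_0}_{L^2_\ul}\le\eps$. All spectral quantities below belong to the data
$(u_0,\sqrt s\rho_0)$, where $0<s\le1$. Define
\[
\F_z=\int_z^\infty\alpha_{z'}^2\rho_0^2\,dz'-\int_{-\infty}^z\beta_{z'}^2\rho_0^2\,dz',
\qquad\Gamma_{z_1,z_2}=2G\int_{z_1}^{z_2}G_z\rho_0^2\,dz .
\]
At $t=0$, \eqref{eq:laxx} gives $(f_\pm^2\delta m_\pm)_x=\rho_0^2f_\pm^2/(4c)$. Hence
$-c\mathcal R=\frac14\F_\xi$, and Lemma \ref{lem:var} becomes
\begin{equation}\label{eq:dphi}
4\,\delta\phi(t,x)=\frac1{2\pi i}\oint\F_\xi\,dc .
\end{equation}
The index of $\F$ can be moved because
\begin{equation}\label{eq:move}
\F_{z_1}-\F_{z_2}-\Gamma_{z_1,z_2}=\int_{z_1}^{z_2}(\alpha_z-\beta_z)^2\rho_0^2\,dz
\quad\text{is holomorphic for }c\ne0 .
\end{equation}

\begin{lemma}\label{lem:F}
Let $\omega(r)=\min\{\eps^2,r^2/s\}$, $\eta=|\im c|$, and $z_1\le z_2$. Then
\begin{gather}
|\F_z|\le C\frac{\omega(|c|)}\eta|G|\,e^{|L_z|},\qquad
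|\F_\xi|\le C_*\frac{\omega(|c|)}{\eta^2},\label{eq:Fb}\\
\int_{z_1}^{z_2}|G_z|\rho_0^2\,dz\le
C\frac{\omega(|c|)}\eta\big(1+|\log\eta|+|L_{z_1}-L_{z_2}|\big).\label{eq:Gb}
\end{gather}
\end{lemma}

\begin{proof}
On a half-line, $\int\rho_0^2|f|^2\le C\omega(|c|)\int e[f]$. This follows from Sobolev's
inequality on unit intervals and from the last term of $e[f]$, which is now
$s\rho_0^2|f|^2/(4|c|^2)$. Let $\mathcal E_\pm(z)=|f_\pm|^2|\im m_\pm|$, evaluated at
$(0,z)$. By \eqref{eq:green},
\[
\pm\int_z^{\pm\infty}\rho_0^2|f_\pm|^2\,dz'\le C\omega(|c|)\,\mathcal E_\pm(z)/\eta .
\]
With \eqref{eq:basic} and \eqref{eq:zero}, this proves \eqref{eq:Fb}.

We have $\mathcal E_+\mathcal E_-\le|W|^2$. By the Cauchy--Schwarz inequality, an interval
on which $\mathcal E_+$ decreases by at most a factor $2$ therefore contributes at most
$C\omega(|c|)/\eta$ to \eqref{eq:Gb}. Up to a factor independent of $z$, the function
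$\mathcal E_+(z)$ equals $e^{L_z}|G_z||\im m_+|$, and $\eta^2/C\le|G_z||\im m_+|\le1$.
This bounds the number of intervals needed.
\end{proof}

\begin{lemma}\label{lem:core}
Assume in addition that $\tau\le C\eps^{-3/2}$. Then the primitives \eqref{eq:phi} of
$u^\rho$ and $u$ satisfy
$|\phi^\rho(t,x)-\phi(t,x)|\le C\eps\ell^2(\ell+\tau^{2/3}E^{1/3})$.
\end{lemma}

\begin{proof}
Fix $s$, and choose $\xi$ with $y(t,\xi)=x$. For nonreal $c$ we have
$L_z(c)\to\mp\infty$ as $z\to\pm\infty$. So we can choose $Z(c)\in\R$ with
$L_{Z(c)}(c)=0$.

\emph{Step 1: Boundary values.} For $F$ holomorphic off $\R$ and bounded by a power of
$1/|\im c|$, put
\[
\langle F,\varphi\rangle=\lim_{\eta\downarrow0}\frac1{2\pi i}\int_\R
\big(F(\lambda-i\eta)-F(\lambda+i\eta)\big)\varphi(\lambda)\,d\lambda .
\]
Call $\varphi$ \emph{adapted} to $c_0=\lambda+i\eta$ if it is supported in
$[\lambda-\eta,\lambda+\eta]$ and $|\varphi^{(j)}|\le C_j\eta^{-j}$ for all $j$. The
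standard estimate for boundary values \cite[Theorem 3.1.11]{Ho} and scaling show that
\begin{equation}\label{eq:bv}
|F|\le K(\eta/|\im c|)^6\text{ in }D(\lambda,4\eta)\quad\text{implies}\quad
|\langle F,\varphi\rangle|\le CK\eta .
\end{equation}
By \eqref{eq:pick} and \eqref{eq:Gb}, for $\varphi$ adapted to $c_0$,
\begin{equation}\label{eq:Gamma}
|\langle\Gamma_{z,Z(c_0)},\varphi\rangle|\le
C\omega(|c_0|)\,|G(c_0)|\,\big(1+|\log\eta|+|L_z(c_0)|\big).
\end{equation}

\emph{Step 2: Decomposition into scales.} Let $\psi$ be smooth, supported in $[-1,1]$,
and equal to $1$ on $[-\frac12,\frac12]$. For $r=2^{-j}\cdot4\Lambda$, $j\ge0$, put
$\psi_r=\psi(\cdot/r)$, $\chi_r=\psi_r-\psi_{r/2}$, and
\[
J_r=\langle\F_\xi-\Gamma_{\xi,Z(ir)},\psi_r\rangle .
\]
Since $\Gamma=O(c^{-2})$ at infinity, \eqref{eq:dphi} gives
$J_{4\Lambda}=4\,\delta\phi(t,x)$. By Lemma \ref{lem:apriori},
$|L_\xi(ir)|\le C_*+4|\log r|$. Hence \eqref{eq:Fb}, \eqref{eq:bv}, and
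\eqref{eq:Gamma} show that $J_r\to0$ as $r\to0$. By \eqref{eq:move},
\[
J_r-J_{r/2}=\langle\F_{Z(ir)},\chi_r\rangle
+\langle\Gamma_{Z(ir),Z(ir/2)},\psi_{r/2}\rangle .
\]
The last term is at most $C\omega(r)N_r/r$, by \eqref{eq:Gamma} and Proposition
\ref{prop:L}(i).

\emph{Step 3: One scale.} Fix $r$, and let $\mathcal L=1+\log\tau+|\log r|$. Put
$\eta_n=2^{-12-n}r$ for $0\le n\le n_*$, where $n_*$ is the first index with
$\eta_n\le r/N_r$. Then $n_*+|\log\eta_n|\le C\mathcal L$ and $1/\eta_{n_*}\le CN_r/r$.
Let $(\varphi_{n,j})_{j\in\mathbb Z}$ be a partition of unity with $\varphi_{n,j}$
adapted to $c_{n,j}=(j+i)\eta_n$, and put
\[
S_n=\sum_j\langle\F_{Z(c_{n,j})},\chi_r\varphi_{n,j}\rangle .
\]
Only $O(r/\eta_n)$ indices contribute. As $\nu_{t,\xi}$ is a probability measure, the
sum of $|G(c_{n,j})|$ over these indices is at most $C\mathcal L/\eta_n$.

By \eqref{eq:move}, \eqref{eq:Gamma}, and Proposition \ref{prop:L}(i), $S_0$ differs
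from $\langle\F_{Z(ir)},\chi_r\rangle$ by at most $C\omega(r)N_r/r$. Next,
\[
S_n-S_{n+1}=\sum_{j,j'}\big\langle\Gamma_{Z(c_{n,j}),Z(c_{n+1,j'})},
\chi_r\varphi_{n,j}\varphi_{n+1,j'}\big\rangle,
\]
where each $j'$ occurs with boundedly many $j$. Apply \eqref{eq:Gamma} at $c_{n+1,j'}$
and Proposition \ref{prop:L}(ii) at $c_{n,j}$. This gives
\[
|S_n-S_{n+1}|\le C\omega(r)\frac{\mathcal L}{\eta_n}
\Big(\mathcal L+\frac{N_r\eta_n}r\Big).
\]
For $n=n_*$, Proposition \ref{prop:L}(ii) bounds $e^{|L_z|}$ by $C(\eta_n/|\im c|)^4$ in
$D(j\eta_n,4\eta_n)$, where $z=Z(c_{n,j})$. So \eqref{eq:pick}, \eqref{eq:Fb}, and
\eqref{eq:bv} give $|S_{n_*}|\le C\omega(r)\mathcal L/\eta_{n_*}$. Altogether,
$|J_r-J_{r/2}|\le C\mathcal L^2N_r\,\omega(r)/r$.

\emph{Step 4: Summation.} We have
$\int_0^1\omega(r)r^{-1}\,ds\le C\min\{\eps^2/r,\sqrt{\eps r}\}$ and $\log\tau\le C\ell$.
Summing over the dyadic values of $r$ and integrating in $s$, we find
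\begin{align*}
|\phi^\rho-\phi|&\le C\sum_r\min\Big\{\frac{\eps^2}r,\sqrt{\eps r}\Big\}
(\ell+|\log r|)^2\big(\tau^{2/3}E^{1/3}+\tau r+|\log r|\big)\\
&\le C\eps\ell^2\big(\tau^{2/3}E^{1/3}+\ell+\eps\tau\ell\big).
\end{align*}
Finally, $\eps\tau\ell\le C\eps^{1/2}\ell\,\tau^{2/3}\le C\tau^{2/3}$.
\end{proof}

\section{Optimality of the time scale}\label{sec:sharp}

Let $\mathcal P$ be the set of finite sums $v=\sum_{i=1}^Jq_ie^{-|x-z_i|}$ with $q_i>0$,
distinct $z_i$, and $\norm{v-e^{-|x|}}_{H^1}<10^{-3}$. We place a train of small peakons
far to the right of $v$. The large peakon of $v$ then registers the momentum that the
train has carried away.

\begin{theorem}\label{th:sharp}
There are absolute constants $K$ and $C$ with the following property. Let
$v\in\mathcal P$, let $\eps$ be sufficiently small depending on $v$, and let
$N\in\mathbb N$ and $a$ satisfy
\[
\ell^2\le N\le1/\eps,\qquad\eps^{2/3}\le a\le1/\ell .
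\]
Put $T=KN\ell/a$. Then there is $u_0\in H^1(\R)$, for which $u_0-u_{0,xx}$ is a
nonnegative measure with compact support, such that
\[
\norm{u_0}_{H^1_\ul}\le C,\qquad\norm{u_0-v}^2_{H^1}\le C(Na^2+\eps^2T),
\]
and such that, for $\rho_0\equiv\eps$, we have $u^\rho(T,\cdot)-u(T,\cdot)\ge\eps N/50$ on
an interval of length one.
\end{theorem}

Note that $\eps^2T\to0$. If $Na^2\ge1$, the right-hand side of \eqref{eq:main} at $t=T$
is therefore at most $C\ell^3\eps N$. So \eqref{eq:main} is sharp up to a factor
$\ell^3$. The choice $N=\lfloor1/\eps\rfloor$, $a=N^{-1/2}$ gives bounded energy and an
error of order one at a time $T\le K\eps^{-3/2}\ell$.

\begin{proof}
In this proof $C$ is absolute and independent of $K$, while $O(\cdot)$ and $o(\cdot)$ may
depend on $v$ and $K$. We first consider, for $k=0$ and $k=\eps$, the tame data
\begin{equation}\label{eq:data}
u_0=\eps+v+\sum_{j=1}^Np_je^{-|x-x_j|},\qquad\rho_0=k,
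\end{equation}
where $p_j=a(1+j/N)$ and $x_j=Y-40j\ell$. The number $Y\in[T/2,2T]$ is the same for both
values of $k$ and will be chosen in Step 4. Let $R=\sqrt{\eps^2+k^2}$. The band is
$[\eps-R,\eps+R]$, and we parametrize its complement by $0<|w|<1$:
\[
c=\eps+\frac R2\Big(\frac1w+w\Big),\qquad\gamma=\frac R2\Big(\frac1w-w\Big).
\]

\emph{Step 1: The eigenvalues.} Call the zeros of $W$ outside the band eigenvalues. The
measures $\nu_{t,\xi}$ are carried by the band and the eigenvalues. At an eigenvalue
$\lambda$ the solutions $f_\pm$ are proportional, and letting $c\to\lambda$ in the
integral of \eqref{eq:green} at $t=0$ gives
\begin{equation}\label{eq:residue}
\nu_{t,\xi}(\{\lambda\})=\frac{f_+(t,\xi)^2}{\int_\R e[f_+(0,\cdot)]\,dx}.
\end{equation}

Denote the $N+J$ peaks in \eqref{eq:data} by $\hat x_i$ and their coefficients by
$\hat p_i$. The decaying solutions of \eqref{eq:sp} are the sums
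$\sum_i\sqrt{\hat p_i}\,b_ie^{-\kappa|x-\hat x_i|}$ with $\mathsf Mb=\gamma b$, where
\[
\mathsf M=\big(\sqrt{\hat p_i\hat p_{i'}}\,e^{-\kappa|\hat x_i-\hat x_{i'}|}\big)_{i,i'}
\]
is positive definite for real $c$ outside the band. To the left of the band $\gamma<0$,
so there are no eigenvalues. To the right of it $\mathsf M/\gamma$ decreases strictly
with $c$, because the Fourier transform of $e^{-\kappa|x|}/\gamma$ at $\theta$ is
$(c\theta^2+c\kappa^2)^{-1}$ and $c\kappa^2$ increases. So there are at most $N+J$
eigenvalues.

Let $\sigma_1(\kappa)\ge\dots\ge\sigma_J(\kappa)$ be the eigenvalues of the block
$\mathsf M_v$ that belongs to $v$. The numbers $\sigma_i=\sigma_i(\frac12)$ are the
eigenvalues for the data $(v,0)$. They are simple, since every eigenfunction is a
multiple of $f_+$. We have $\sum\sigma_i^2=\frac12\norm v_{H^1}^2$, and
$\sigma_1\ge v(0)$ by Lemma \ref{lem:weyl}. Hence $\sigma:=\sigma_1$ satisfies
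$|\sigma-1|\le10^{-3}$, and $\sigma_i\le0.07$ for $i\ge2$.

For $c\ge a/2$ we have $\frac13\le\kappa\le\frac12$, and thus
$\mathsf M=\mathsf M_v\oplus\operatorname{diag}(p_j)+O(\eps^{13})$. So there are exactly
$N+J$ eigenvalues $\lambda_1,\dots,\lambda_N,\mu_1,\dots,\mu_J$, with
\[
\gamma(\lambda_j)=p_j+O(\eps^{13}),\qquad\mu_i=\sigma_i+O(\eps).
\]
They are at least $\eps^2$ apart. At $c=\mu_1$, for both values of $k$,
\begin{equation}\label{eq:top}
2\kappa=1-\frac\eps\sigma+O(\eps^2),\qquad\gamma=\hat\gamma+O(\eps^2),\qquad
\hat\gamma:=\sigma_1\Big(\frac12-\frac\eps{2\sigma}\Big).
\end{equation}
The eigenvectors of $\mathsf M$ are within $O(\eps^{11})$ of those of the block diagonal
matrix. With $z_*=\max z_i$, formula \eqref{eq:residue} therefore gives
\begin{equation}\label{eq:init}
\nu_{0,x_j}(\{\lambda_j\})\ge\tfrac12,\qquad\nu_{0,z_*}(\{\mu_1\})=\nu_*+O(\eps),
\end{equation}
where $\nu_*>0$ depends only on $v$.

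We have $f_+(0,x)=e^{-\kappa x}$ for $x\ge x_1$. When $x$ crosses $x_j$ from the right,
$f_+$ acquires the term $(2p_j/\gamma)f_+(0,x_j)\sinh\kappa(x-x_j)$. Between consecutive
peaks, the ratio of the $e^{\kappa x}$ term to the $e^{-\kappa x}$ term is multiplied by
at most $\eps^{26}$. By induction on $j$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
|f_+(0,x_j)|&\le C^Ne^{-\kappa x_j}&&\text{at }c=\lambda_j,\\
f_+(0,z_*)&=(1+O(\eps))\,e^{-\kappa z_*}\prod\nolimits_j(1-p_j/\gamma)&&\text{at }c=\mu_i .
\end{aligned}
\end{equation}

\emph{Step 2: A factorization.} Let $aT/16\le\xi-Y\le aT/4$, and write $x=y(T,\xi)$,
$G=G(T,\xi)$, and $\nu=\nu_{T,\xi}$. Put
\[
\Phi(w)=e^{-\gamma T/2}\frac{f_+(T,\xi)}{f_+(0,\xi)} .
\]
Since $m_+(0,\xi)=\frac12(\gamma+\eps-u_0(\xi))$ and \eqref{eq:laxt} is polynomial in
$c$, the function $\Phi$ is holomorphic for all $w\ne0$. For small $w$ it equals
$\exp\int_0^T(m_+-\gamma/2)\,dt$. So $\Phi$ is entire, and
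\begin{equation}\label{eq:Phi0}
x=\xi+\eps T-2\log\Phi(0).
\end{equation}
To the right of $Y$, the function $f_-(0,x')$ is a multiple of
$e^{\kappa(x'-Y)}+\mathsf r\,e^{-\kappa(x'-Y)}$, where $\mathsf r=\gamma G(0,Y)-1$.
Therefore
\[
\gamma G=\Phi(w)\Phi(1/w)+\mathsf r\,e^{\gamma T-2\kappa(\xi-Y)}\Phi(w)^2 .
\]
On $|w|=\frac1{10}$ we have $|\gamma G|+|\mathsf r|\le C$, $|\gamma|\le8\eps$, and
$\re2\kappa\ge\frac12$. So the coefficient of $\Phi^2$ is $o(1)$ there. The function
$\Phi(w)\Phi(1/w)$ equals $|\Phi|^2$ on the unit circle. The maximum principle on
$\frac1{10}\le|w|\le10$ shows that $S=\max_{|w|\le1}|\Phi|^2$ satisfies $S\le C+S/2$. Thus
$S\le C$.

For $w=e^{i\theta}$ the parameter $c$ is real, so $\im(\bar f_+f_{+,t})$ does not depend
on $t$. This means that $|\Phi|^2|\im m_+(T,\xi)|=\frac R2|\sin\theta|$. By Lemma
\ref{lem:weyl}, the integral of $|\im m_+|$ over the band is at most $C$. Hence
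$\int R^2\sin^2\theta\,|\Phi|^{-2}d\theta\le C$. Jensen's inequality and $S\le C$ give
$\int\big|\log|\Phi(e^{i\theta})|\big|\,d\theta\le C\ell$. So in the unit disc $\Phi$ is a
finite Blaschke product times an outer function $e^\Psi$, where
\begin{equation}\label{eq:outer}
|\Psi(w)|\le C\ell,\qquad|\Psi(w)-\Psi(0)|\le C\ell|w|\qquad\text{for }|w|\le\tfrac12 .
\end{equation}

A zero of $\Phi$ in the disc is a pole of $m_+(T,\xi)$. Hence it is simple, and it is a
zero of $G$. The zeros of $G$ off the band lie in $(\eps+R,\mu_1)$, and there are at most
as many as $\nu$ has atoms off the band. So $\Phi$ has at most $N+J$ zeros in the disc,
all in $(\eps/3,1)$. In particular $|\log\Phi(0)|\le CN\ell$. For large $K$,
\eqref{eq:Phi0} then gives
\begin{equation}\label{eq:range}
|x-\xi|\le aT/32 .
\end{equation}

\emph{Step 3: The train has passed.} From $\nu(\{\lambda_j\})\le1$, \eqref{eq:residue},
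\eqref{eq:init}, and \eqref{eq:transfer} we obtain, at $c=\lambda_j$,
\[
\Phi^2\le C^Ne^{\xi-x_j-\gamma T}\le C^Ne^{40N\ell-3aT/4}\le\eps^{KN/2}.
\]
We fix $K$ so large that one of the at most $2N$ Blaschke factors must be smaller than
$\eps^{20}$ there. Then $\Phi$ and $G$ vanish at a point $\lambda_j'$ with
$|\lambda_j'-\lambda_j|\le\eps^{18}$. The equation $G(\lambda_j')=0$ implies
$\nu(\{\lambda_j\})\le\eps^{15}$. We call the at most $J$ remaining zeros $w'$ of $\Phi$
\emph{extra}, and we put
\[
\Theta_i=\prod_{w'\text{ extra}}\Big|\frac{1-w/w'}{1-ww'}\Big|\qquad\text{at }c=\mu_i .
\]
Since all zeros lie to the left of $\mu_1$, we have $\Theta_i=O(1)$ and
$\Theta_1\le1+O(\eps)$.

\emph{Step 4: The large peakon.} Let $\Delta=\eps\ell+\eps^2T=o(\eps N)$. We use
$w=\frac R{2\gamma}(1+O(\eps^2/\gamma^2))$. The Blaschke factor of $\lambda_j'$, divided by
its value at $w=0$, equals $1-p_j/\gamma+O(\eps^2/a)$ at $c=\mu_i$. With
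\eqref{eq:outer} this gives
\[
\frac{|\Phi|}{\Phi(0)}=e^{O(\Delta)}\Theta_i\prod_j\Big(1-\frac{p_j}\gamma\Big)
\ \text{ at }c=\mu_i,\qquad
\eps\log\Phi(0)=\eps\sum_j\log\frac R{2p_j}+O(\Delta).
\]
The product cancels the one in \eqref{eq:transfer}. By \eqref{eq:residue} and
\eqref{eq:Phi0}, the masses $\pi_i=\nu(\{\mu_i\})$ are
\begin{equation}\label{eq:mass}
\pi_i=\nu_{0,z_*}(\{\mu_i\})\,\Theta_i^2\,\Phi(0)^{2(1-2\kappa)}\,
e^{\gamma T-2\kappa(x-z_*-\eps T)+O(\Delta)} .
\end{equation}
Define $X_k$, which does not depend on $Y$, by
\[
\Big(1-\frac\eps\sigma\Big)(X_k-z_*-\eps T)=\log\nu_*+\hat\gamma T
+\frac{2\eps}\sigma\sum_j\log\frac R{2p_j}.
\]
Then $X_k=(\sigma+o(1))T$. By \eqref{eq:top}, \eqref{eq:init}, and \eqref{eq:mass},
\begin{equation}\label{eq:pi1}
\pi_1=\Theta_1^2\,e^{-(1-\eps/\sigma)(x-X_k)+O(\Delta)},\qquad
X_\eps-X_0=\frac{\eps N\log2}{\sigma-\eps}\le0.7 .
\end{equation}
Choose $Y=X_0-aT/8$, and let $I=[X_0+2,X_0+3]$. By \eqref{eq:range} and continuity,
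every $x\in I$ is of the form $y(T,\xi)$ with $\xi$ as in Step 2. For such $x$,
\eqref{eq:mass} and \eqref{eq:pi1} give
\begin{equation}\label{eq:small}
\pi_1\le0.28\,\Theta_1^2\le0.3,\qquad\pi_i\le e^{-T/2}\Theta_i^2\quad\text{for }i\ge2 .
\end{equation}

\emph{Step 5: There are no extra zeros.} By Step 3 and \eqref{eq:small}, the band has
$\nu$-mass at least $\frac23$, and all atoms off the band except $\mu_1$ have mass at
most $\eps^{15}$. Let $\lambda$ be an atom of $\nu$ off the band. At
$c=\lambda-2\nu(\{\lambda\})$ this atom contributes $-\frac12$ to $G$, and the rest of
$\nu$ contributes more than $\frac12$. So $G$ has a zero between this point and
$\lambda$. By the count in Step 2, these are all the zeros of $G$ off the band.

An extra zero would therefore lie within $2\pi_i$ of some $\mu_i$ with $\pi_i>0$. This
would give $\Theta_i=O(\pi_i)$, and $\Theta_1\le3\pi_1$ if $i=1$. Both contradict
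\eqref{eq:small}. Hence $\Theta_1=1$. The velocity at $(T,x)$ is the mean of $\nu$, so
on $I$ it equals
\[
\sigma\pi_1+O(\eps)=\sigma e^{-(1-\eps/\sigma)(x-X_k)}+O(\Delta).
\]
By \eqref{eq:pi1}, its value for $k=\eps$ exceeds its value for $k=0$ by at least
$e^{-3}\eps N\log2-O(\Delta)\ge\eps N/40$.

\emph{Step 6: Finite energy.} Replace the constant $\eps$ in $u_0$ by
$\frac\eps2\int_{-K'T}^{K'T}e^{-|x-x'|}\,dx'$. If the absolute constant $K'$ is large,
Proposition \ref{prop:short} shows that both velocities change by at most
$e^{-T}=o(\eps N)$ on $I$ at time $T$. The new $u_0$ has all the stated properties.
\end{proof}

\begin{corollary}\label{cor:sharp}
Suppose that $T_\eps\,\eps^{3/2}/\log(1/\eps)\to\infty$ as $\eps\to0$. Then there is
$u_0\in H^1(\R)$ with $u_0-u_{0,xx}\ge0$ such that the velocities $u^\eps$ of the
solutions with data $(u_0,\eps)$ satisfy
\[
\limsup_{\eps\to0}\ \sup_{0\le t\le T_\eps}\norm{u^\eps(t)-u(t)}_{L^\infty}\ge\frac1{100}.
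\]
\end{corollary}

\begin{proof}
Let $\overline{\mathcal P}$ be the closure of $\mathcal P$ in $H^1(\R)$. Let
$\mathcal O_m$ be the set of $u_0\in\overline{\mathcal P}$ for which
$\norm{u^\eps(t)-u(t)}_{L^\infty}>\frac1{100}$ for some $\eps<1/m$ and $t\le T_\eps$. It is
relatively open by Proposition \ref{prop:short}.

Given $v\in\mathcal P$, apply Theorem \ref{th:sharp} with $N=\lfloor1/\eps\rfloor$ and
$a=\max\{\eps^{2/3},KN\ell/T_\eps\}$. Then $T\le T_\eps$ and $Na^2\to0$, so the resulting
initial velocities converge to $v$ as $\eps\to0$. They belong to $\overline{\mathcal P}$
for small $\eps$, as one sees by replacing the integral in Step 6 by Riemann sums. Hence
each $\mathcal O_m$ is dense. By Baire's theorem, $\bigcap_m\mathcal O_m$ is not empty.
\end{proof}

\end{document}
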